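\documentclass[showkeys,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Lm}{\mathcal{L}_m}

\begin{document}

\title{Comments on the conservation equation of Brans-Dicke chameleon cosmology:\\ all the laws that follow from an action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Brans-Dicke chameleon cosmology the conservation equation of a perfect fluid contains the on-shell value of the matter Lagrangian. Ref.~\cite{Sh} obtained this equation for two assumed values, $T/4$ and $p$. We determine all the functions of the fluid state that can occur. We allow any local covariant matter Lagrangian, with finitely many fields and derivatives of any finite order, that describes the fluid in homogeneous cosmologies. For a barotropic fluid the only possible laws are $\dot\rho+3H(\rho+p)=-\alpha(\dot f/f)(\rho+p)$ with $\alpha$ constant. For a generic fluid with entropy per particle $s$ and temperature $\mathcal T$, the possible on-shell values are exactly $-\rho+A(s)(\rho+p)+B(s)n\mathcal T$, with two free functions. The same holds with any number of composition variables. Each of these values is produced by an explicit action, in any spacetime and for rotational flows, and each resulting conservation equation is integrated. In particular $\Lm=T/4$ has an action for every equation of state, while $\Lm=T$ has none for a barotropic fluid unless $p/\rho$ is constant.
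\end{abstract}

\keywords{Chameleon Brans-Dicke gravity, Modified conservation equation, On-shell Lagrangian}
\maketitle

\section{Introduction}

Brans-Dicke gravity \cite{BD} couples a scalar field $\phi$ to the curvature, and the chameleon mechanism \cite{KW} couples it to matter. Brans-Dicke chameleon (BDC) models do both, by multiplying the matter Lagrangian $\Lm$ by a function $f(\phi)$ \cite{CB,DB}. The value of $\Lm$ on a solution then appears in the field equations. Sheikhahmadi \cite{Sh} pointed out that the resulting energy exchange was omitted in Ref.~\cite{JHM}, and obtained
\begin{equation}\label{source}
\dot\rho+3H(\rho+p)=-\alpha\,\frac{\dot f}{f}\,(\rho+p),
\end{equation}
with $\alpha=3/4$ for $\Lm=T/4$ and $\alpha=1$ for $\Lm=p$ (see also \cite{Sa}). Here $T=3p-\rho$. In both cases the on-shell value is an assumption. One may therefore ask which assumptions are possible at all.

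Several particular answers are known. The fluid actions of Schutz \cite{Sc} and Brown \cite{Br} take the value $p$. Surface terms change it to $-\rho$ or to minus the free energy density, and these choices become inequivalent under a nonminimal coupling \cite{BLP}. Minazzoli and Harko \cite{MH} found $-\rho$ for a barotropic fluid with conserved particle number. Avelino, Azevedo and Sousa \cite{AA,AS,AA2} found $T$ for an ideal gas of particles of fixed mass. Recently B\"ohmer, Jensko and Al-Nasrallah \cite{BJA} derived the complete fluid equations for nonminimally coupled versions of the Schutz and Brown actions and showed that they differ.

The closest work is that of Minazzoli \cite{Mi}. He considered the normalized combinations $\alpha p-(1-\alpha)\rho$ and derived their particle creation law. He argued that they are the most general choice, because surface terms convert $-\rho$ into $p$. He discarded $T$ when $p\ne0$, and judged $T/4$ unsuitable for effective particles. The surface term argument does not exclude other actions built from other fields, and we know of no result that does.

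Here we give a classification that covers such actions. It proves the completeness of Minazzoli's family for barotropic fluids. It also shows that this family is incomplete for fluids with entropy, where the full family is infinite dimensional and contains the ideal gas value $T$. The main tool is the symplectic current of a Lagrangian theory \cite{LW}. We use the fact that in a homogeneous cosmology it has finite rank, whatever the fields are. The theorem is stated in Sec.~II, and it is proved and applied in Sec.~III.

\section{Mathematical toolkit for the BDC scenario}

We use the signature $(-,+,+,+)$ and the normalization of Ref.~\cite{Sh},
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left(\phi R-\frac{\omega}{\phi}\,\partial_\mu\phi\,\partial^\mu\phi-V(\phi)+2f(\phi)\Lm\right),
\end{equation}
where $f>0$ is smooth. We put $\lambda=\ln f$. By a \emph{matter Lagrangian} we mean a smooth scalar $\Lm$ built from the metric, finitely many tensor fields or densities $\psi$, and their derivatives up to some finite order. Lagrange multipliers, gauge fields and higher derivatives are all allowed.

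The first variation of $\mathsf L=\sqrt{-g}\,f\Lm$ has the form
\begin{equation}\label{var}
\delta\mathsf L=\mathsf E_\psi\,\delta\psi+\tfrac12\sqrt{-g}\,fT^{\mu\nu}\delta g_{\mu\nu}+\sqrt{-g}\,\Lm\,\delta f+\partial_\mu\Theta^\mu,
\qquad
\Theta^0=\sum_{b=1}^{N}\Pi_b\,\delta Q^b .
\end{equation}
This defines $T^{\mu\nu}$, and the matter equations are $\mathsf E_\psi=0$. The $Q^b$ are the fields and their derivatives up to a finite order, and the $\Pi_b$ are local functions of the fields. The number $N$ is finite and depends only on the Lagrangian. Invariance under diffeomorphisms gives, on solutions of the matter equations, the known identity (see e.g.\ \cite{Mi})
\begin{equation}\label{noether}
\nabla^\mu(fT_{\mu\nu})=\Lm\,\partial_\nu f .
\end{equation}

Consider a perfect fluid, $T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}$, comoving in the flat metric $ds^2=-dt^2+a^2(t)\,d\mathbf x^2$. A dot always denotes $u^\mu\partial_\mu$, and $H=\dot a/a$. The field equations are
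\begin{align}
3H^2&=\frac{f\rho}{\phi}-3H\frac{\dot\phi}{\phi}+\frac\omega2\frac{\dot\phi^2}{\phi^2}+\frac{V}{2\phi},\label{F1}\\
2\dot H+3H^2&=-\frac{fp}{\phi}-\frac\omega2\frac{\dot\phi^2}{\phi^2}-2H\frac{\dot\phi}{\phi}-\frac{\ddot\phi}{\phi}+\frac{V}{2\phi},\label{F2}\\
(2\omega+3)(\ddot\phi+3H\dot\phi)&=f(\rho-3p)+2\phi f_{,\phi}\Lm+2V-\phi V_{,\phi}.\label{KG}
\end{align}
(Eq.~(\ref{KG}) agrees with the covariant scalar equation of Ref.~\cite{Sh}. The cosmological form printed there has the opposite sign for the potential terms.) The time component of Eq.~(\ref{noether}) is
\begin{equation}\label{balance}
\dot\rho+3H(\rho+p)=-(\rho+\Lm)\,\dot\lambda .
\end{equation}

The state of the fluid is given by a number density $n$ and by $r\ge0$ further variables $s=(s^1,\dots,s^r)$, such as the entropy per particle and concentrations. The equation of state is a smooth function $\rho(n,s)$ on an open set, with $p=n\rho_{,n}-\rho$ and $\rho+p>0$. A line of constant $s$ is called an adiabat, and we assume that it is an interval in $n$. We write
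\[
\rho_j=\frac{\partial\rho}{\partial s^j},\qquad e=(\rho+p,\ \rho_1,\dots,\rho_r),\qquad \sigma=\big(\ln(na^3),\ s^1,\dots,s^r\big).
\]
For the completeness statement we need the following condition, which says that no state variable is redundant.

\begin{itemize}
\item[(R)] On each adiabat, the Wronskian $W$ of the $r+1$ components of $e$ with respect to $n$ has no zero of infinite order.
\end{itemize}

A barotropic fluid has $r=0$, with $n$ defined by $dn/n=d\rho/(\rho+p)$. Then $W=\rho+p$ and (R) is automatic. For $r=1$ one finds $W=\partial(\rho,p)/\partial(n,s)$, so (R) holds whenever $\rho$ and $p$ are independent variables. For any $r$, it holds if on each adiabat the components of $e$ are analytic in $n$ and linearly independent.

We now make precise the phrase ``the fluid has on-shell Lagrangian $\ell$''. A \emph{history} is a pair of smooth positive functions $(a(t),f(t))$.

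\medskip\noindent\textbf{Definition.} A matter Lagrangian \emph{realizes} the smooth function $\ell(n,s)$ if the following holds for every state $(n_0,s_0)$. There is a reference history on an interval $[t_0,t_1]$, however short, with $\dot a>0$ and $f$ constant. To this history, and to each small smooth deformation of it supported inside the interval, is assigned a solution $\psi$ of the matter equations and a state $(n(t),s(t))$ starting at $(n_0,s_0)$. These depend smoothly on any finite set of deformation parameters, and they satisfy three conditions.
\begin{itemize}
\item[(i)] $T_{\mu\nu}$ is that of the comoving fluid in the state $(n(t),s(t))$, and $\Lm=\ell(n(t),s(t))$.
\item[(ii)] On any time interval on which $f$ is constant, $\sigma$ is constant.
\item[(iii)] The solutions are homogeneous, in the sense that $\partial_i\Theta^i=0$ for variations among them.
\end{itemize}

Condition (ii) says that the fluid is an ordinary perfect fluid when the coupling is inactive. For a barotropic fluid it follows from Eq.~(\ref{balance}). Condition (iii) holds whenever $\Theta^\mu$ is independent of position. This is so if the fields depend only on $t$, apart from fixed comoving labels $X^I=x^I$ that enter through their derivatives. Nothing is assumed about how particle number and entropy respond to a change of $f$. We show in Sec.~III that allowing arbitrary histories amounts to allowing arbitrary functions $V(\phi)$ and $f(\phi)$.

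\medskip\noindent\textbf{Theorem.}
\emph{(a) For any smooth functions $A(s)$ and $B^j(s)$, the Lagrangian (\ref{L}) below, which does not contain $\phi$, realizes}
\begin{equation}\label{ell}
\ell=-\rho+A(s)\,(\rho+p)+B^j(s)\,\rho_j .
\end{equation}
\emph{For any metric and any $f$, with no symmetry assumed, its solutions are perfect fluid flows with $\Lm=\ell$ that obey Eq.~(\ref{noether}) and}
\begin{equation}\label{transport}
\nabla_\mu(nu^\mu)=-A(s)\,n\,\dot\lambda,\qquad \dot s^j=-B^j(s)\,\dot\lambda .
\end{equation}
\emph{Every smooth flow obeying these equations arises locally in this way.}

\emph{(b) Assume (R). If any matter Lagrangian realizes $\ell$, then $\ell$ has the form (\ref{ell}), with uniquely determined smooth functions $A$ and $B^j$. Hence the only possible conservation equations are}
\begin{equation}\label{law}
\dot\rho+3H(\rho+p)=-\frac{\dot f}{f}\Big[A(s)\,(\rho+p)+B^j(s)\,\rho_j\Big].
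\end{equation}

\emph{(c) If in (b) the state obeys a law $\dot\sigma=Y(n,s)\,\dot\lambda$ with $Y$ smooth, then $Y=-(A,B^1,\dots,B^r)$. That is, the law must be (\ref{transport}).}

\section{Comments}

\begin{itemize}

\item[I.] \textbf{About the action}

We prove part (a). The fields are a future-directed timelike vector density $J^\mu=\sqrt{-g}\,nu^\mu$, which defines $n$ and $u^\mu$, and the scalars $s^j,\eta,\vartheta_j,\beta_I,X^I$ with $I=1,2,3$. Take
\begin{equation}\label{L}
\begin{split}
\sqrt{-g}\,\Lm&=-\sqrt{-g}\,\rho(n,s)+J^\mu\big(\partial_\mu\eta+s^j\partial_\mu\vartheta_j+\beta_I\partial_\mu X^I\big)+\partial_\mu(hJ^\mu),\\
h&=\big(A(s)-1\big)\big(\eta+s^j\vartheta_j\big)+B^j(s)\,\vartheta_j .
\end{split}
\end{equation}
The first two terms are Brown's Lagrangian \cite{Br}. The use of a divergence to change the on-shell value is known from \cite{Br,BLP}; what we add is the general choice of $h$. After multiplication by $f$, the last term equals $-fhJ^\mu\partial_\mu\lambda$ up to a divergence.

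The metric occurs only in the first term. Since $\delta n=-\frac12 n(g^{\mu\nu}+u^\mu u^\nu)\delta g_{\mu\nu}$ at fixed $J^\mu$, the tensor $T^{\mu\nu}$ is that of the perfect fluid. Variation of $\eta$ and $\vartheta_j$ gives
\[
\partial_\mu(fJ^\mu)=-(A-1)\,fJ^\mu\partial_\mu\lambda,\qquad
\partial_\mu(fs^jJ^\mu)=-\big[(A-1)s^j+B^j\big]fJ^\mu\partial_\mu\lambda,
\]
and these are equivalent to Eqs.~(\ref{transport}). Variation of $s^j$, $\beta_I$ and $X^I$ gives
\begin{equation}\label{pot}
\dot\vartheta_j=\frac{\rho_j}{n}+h_j\dot\lambda,\qquad \dot X^I=0,\qquad \partial_\mu(f\beta_IJ^\mu)=0,
\end{equation}
where $h_j=\partial h/\partial s^j$ at fixed $\eta$ and $\vartheta$. Variation of $J^\mu$ gives $f\mathcal R_\mu=0$, where
\begin{equation}\label{R}
\mathcal R_\mu=\rho_{,n}u_\mu+\partial_\mu\eta+s^j\partial_\mu\vartheta_j+\beta_I\partial_\mu X^I-h\,\partial_\mu\lambda .
\end{equation}
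Its component along the flow is
\begin{equation}\label{uR}
\dot\eta+s^j\dot\vartheta_j=\rho_{,n}+h\dot\lambda .
\end{equation}

We now evaluate $\Lm$. By Eqs.~(\ref{transport}), (\ref{pot}) and (\ref{uR}),
\[
\dot h=(A-1)(\dot\eta+s^j\dot\vartheta_j)+B^j\dot\vartheta_j+h_j\dot s^j
=(A-1)(\rho_{,n}+h\dot\lambda)+\frac{B^j\rho_j}{n},
\]
because the two terms containing $h_j$ cancel. Therefore
\[
\Lm=-\rho+n(\rho_{,n}+h\dot\lambda)+n\dot h-Anh\dot\lambda=-\rho+A\,n\rho_{,n}+B^j\rho_j .
\]
Since $n\rho_{,n}=\rho+p$, this is Eq.~(\ref{ell}). Eq.~(\ref{noether}) holds by covariance.

Conversely, let $(n,s,u)$ be a smooth flow obeying Eqs.~(\ref{transport}), and Eq.~(\ref{noether}) with $\ell$ in place of $\Lm$. On a spacelike slice with coordinates $x^I$ put $\eta=\vartheta_j=0$, $X^I=x^I$ and $\beta_I=-\rho_{,n}u_I$. Extend these fields along the flow lines by Eqs.~(\ref{pot}) and (\ref{uR}), which are linear ordinary differential equations. Then $u^\mu\mathcal R_\mu=0$ everywhere, and $\mathcal R_\mu=0$ on the slice. Also $\Lm=\ell$, since the calculation above used only the component (\ref{uR}) of the $J^\mu$ equation.

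All the matter equations now hold except possibly $\mathcal R_\mu=0$. A diffeomorphism $\zeta$ acts by $\delta J^\mu=\partial_\nu(\zeta^\nu J^\mu)-J^\nu\partial_\nu\zeta^\mu$, so the Noether identity reads
\[
\sqrt{-g}\,\big[\nabla^\mu(fT_{\mu\nu})-\Lm\,\partial_\nu f\big]
=\partial_\mu(fJ^\mu\mathcal R_\nu)-J^\mu\partial_\nu(f\mathcal R_\mu)
=\partial_\mu(fJ^\mu\mathcal R_\nu)+f\mathcal R_\mu\partial_\nu J^\mu .
\]
The last step uses $J^\mu\mathcal R_\mu=0$. The left side vanishes by assumption. Thus $\mathcal R_\nu$ obeys a linear homogeneous equation along each flow line, and it vanishes everywhere.

Finally, for a homogeneous history take $J^i=0$, $\beta_I=0$, $X^I=x^I$ and all other fields functions of $t$. The equations reduce to ordinary differential equations, whose solutions depend smoothly on parameters. They satisfy (i) and (ii), and $\Theta^i=0$. This proves (a).

\item[II.] \textbf{About the Friedmann equations}

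The Definition lets $a(t)$ and $f(t)$ vary freely, whereas in a BDC model they obey field equations. We check that every history is locally a BDC cosmology. Let $a,f,\rho,p,\Lm$ be functions of $t$ satisfying Eq.~(\ref{balance}). The difference of Eqs.~(\ref{F1}) and (\ref{F2}) is
\[
\ddot\phi=H\dot\phi-2\dot H\phi-\omega\frac{\dot\phi^2}{\phi}-f(\rho+p).
\]
Solve it with initial data $\phi>0$ and $\dot\phi\neq0$. These inequalities persist on a short interval, which can be chosen the same for all nearby histories. Define $V(t)$ by Eq.~(\ref{F1}). Since $\phi$ is monotonic, $V$ and $f$ are smooth functions of $\phi$. The scalar equation then follows from the contracted Bianchi identity, Eq.~(\ref{balance}) and $\dot\phi\ne0$. So the Definition asks that the Lagrangian describe the same fluid for all choices of $V(\phi)$ and $f(\phi)$, which is how a prescription such as $\Lm=T/4$ is used.

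For the laws of the Theorem, the fluid can be eliminated from the Friedmann equations. Eqs.~(\ref{transport}) give
\begin{equation}\label{integral}
\frac{ds^j}{d\lambda}=-B^j(s),\qquad
n=n_0\left(\frac{a_0}{a}\right)^3\exp\left[-\int_{\lambda_0}^{\lambda}A\big(s(\lambda')\big)\,d\lambda'\right].
\end{equation}
Hence $U=f\rho$ is a function of $a$ and $\phi$ alone, as in the scalar-fluid models of Ref.~\cite{BTW}. Differentiating it and using Eq.~(\ref{ell}), we find
\[
fp=-U-\tfrac13\,aU_{,a},\qquad f_{,\phi}\Lm=-U_{,\phi}.
\]
Eqs.~(\ref{F1})--(\ref{KG}) thus close on $(a,\phi)$. For example, a barotropic fluid with $p=w\rho$ and $A=\alpha$ has $U\propto a^{-3(1+w)}f^{\,1-\alpha(1+w)}$.

\item[III.] \textbf{About the conservation equation}

We prove parts (b) and (c). Let an arbitrary matter Lagrangian realize $\ell$, and fix an initial state and its reference history. Put
\[
v=3\ln a,\qquad E=a^3f\rho,\qquad P=a^3fp,\qquad \Lambda=a^3f\ell .
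\]
Eq.~(\ref{balance}) becomes
\begin{equation}\label{first}
\dot E=-P\dot v-\Lambda\dot\lambda .
\end{equation}
Let $\chi$ and $\xi$ be smooth functions with compact support in $(t_0,t_1)$. We write $\delta_\chi$ and $\delta_\xi$ for the derivatives at $\epsilon=0$ along the deformations $\lambda\to\lambda+\epsilon\chi$ and $v\to v+\epsilon\xi$. They are linear in $\chi$ and $\xi$, by smoothness in finitely many parameters.

\emph{Step 1: a bilinear form of finite rank.} Deform $\lambda$ and $v$ together, with two parameters $\epsilon$ and $\epsilon'$, and work at a fixed point of space. By Eq.~(\ref{var}) and conditions (i) and (iii),
\[
\frac{\partial\mathsf L}{\partial\epsilon}=\Lambda\chi+\frac{d}{dt}\sum_b\Pi_b\frac{\partial Q^b}{\partial\epsilon},\qquad
\frac{\partial\mathsf L}{\partial\epsilon'}=P\xi+\frac{d}{dt}\sum_b\Pi_b\frac{\partial Q^b}{\partial\epsilon'}
\]
for all small $\epsilon,\epsilon'$. Equating the mixed derivatives at $\epsilon=\epsilon'=0$ and integrating over time gives
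\begin{equation}\label{Omega}
\Omega(\chi,\xi)\equiv\int_{t_0}^{t_1}\big(\xi\,\delta_\chi P-\chi\,\delta_\xi\Lambda\big)\,dt
=-\left[\sum_{b=1}^N\big(\delta_\chi\Pi_b\,\delta_\xi Q^b-\delta_\xi\Pi_b\,\delta_\chi Q^b\big)\right]_{t_0}^{t_1}.
\end{equation}
The right side is a sum of $4N$ terms, each the product of a linear functional of $\chi$ and a linear functional of $\xi$. So $\Omega$ has rank at most $4N$. The boundary terms need not vanish, and we do not assume that they do.

\emph{Step 2: the same form in fluid variables.} The deformation $\xi$ keeps $f$ constant, so by (ii) it leaves $\sigma$ at its initial value. Then $\Lambda$ is a fixed function of $v$, and
\[
\delta_\xi\Lambda=\xi\,\dot\Lambda/\dot v .
\]
Varying Eq.~(\ref{first}) along $\chi$, and using $\dot\lambda=0$ on the reference history, gives
\[
\dot v\,\delta_\chi P=-\delta_\chi\dot E-\Lambda\dot\chi .
\]
Substituting both results into Eq.~(\ref{Omega}), we obtain
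\begin{equation}\label{G}
\Omega(\chi,\xi)=-\int_{t_0}^{t_1}\frac{\xi}{\dot v}\,\dot G_\chi\,dt,\qquad
G_\chi\equiv\delta_\chi E+\Lambda\chi=a^3f\big[(\rho+\ell)\,\chi+e\cdot\delta_\chi\sigma\big].
\end{equation}
Take any $4N+1$ functions $\chi_m$. By Step 1, some combination $\chi=\sum_m\kappa_m\chi_m$, with constants $\kappa_m$ not all zero, has $\Omega(\chi,\xi)=0$ for every $\xi$. Then $\dot G_\chi=0$. The initial state is fixed, so $G_\chi(t_0)=0$. We have shown:
\begin{equation}\label{star}
\text{any $4N+1$ functions $\chi_m$ have a nontrivial combination $\chi$ with $G_\chi\equiv0$.}
\end{equation}

\emph{Step 3: the form of $\ell$ on a short arc.} Choose $4N+1$ functions $\chi_m$ with disjoint supports, each equal to $1$ on some interval $I_m$. Let $\chi$ be the combination given by (\ref{star}), and pick $m$ with $\kappa_m\ne0$. On $I_m$ the deformed coupling $\lambda+\epsilon\chi$ is constant in time for each $\epsilon$. By (ii), $\delta_\chi\sigma$ is a constant vector on $I_m$. The equation $G_\chi=0$ therefore says that
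\begin{equation}\label{local}
\rho+\ell=c\cdot e\quad\text{on }I_m,\qquad c=-\delta_\chi\sigma/\kappa_m=\text{constant}.
\end{equation}
Since $\dot a>0$, the state sweeps out an arc of the adiabat during $I_m$. The initial state is arbitrary, and the supports can be placed as close to $t_0$ as we like. Hence every open arc of every adiabat contains a smaller arc on which $\rho+\ell$ is a constant linear combination of the components of $e$.

\emph{Step 4: extension to the whole adiabat.} Fix an adiabat and regard $y=\rho+\ell$ as a function of $n$. By Step 3, the Wronskian of the $r+2$ functions $(e,y)$ vanishes on a dense set, and so it vanishes identically. On an interval where $W\neq0$, this is a linear differential equation of order $r+1$ for $y$, and the components of $e$ are a fundamental system of solutions. So $y=c\cdot e$ with a single constant $c$ on that interval.

By (R), the zeros of $W$ are isolated. Let $c_-$ and $c_+$ be the constants on the two sides of a zero $n_*$. Both $c_-\cdot e$ and $c_+\cdot e$ have the Taylor series of $y$ at $n_*$, so $(c_+-c_-)\cdot e$ vanishes there to infinite order. If $c_+\neq c_-$, this function can be taken as one of the columns of $W$ after a constant change of basis. Then $W$ vanishes to infinite order at $n_*$, contrary to (R). So $c$ is constant on the whole adiabat.

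Write $c=(A,B^1,\dots,B^r)$. At a density where $W\neq0$, Cramer's rule expresses $c$ through $y$, $e$ and their first $r$ derivatives in $n$. Hence $c$ is unique and depends smoothly on $s$. This proves Eq.~(\ref{ell}), and Eq.~(\ref{law}) follows from Eq.~(\ref{balance}). Part (b) is proved.

\emph{Step 5: the transport law.} Suppose that $\dot\sigma=Y\dot\lambda$, and put $Z=Y+c$, evaluated along the reference history. Eq.~(\ref{law}) reads $e\cdot\dot\sigma=-(e\cdot c)\dot\lambda$. Its first variation gives $\dot\chi\,e\cdot Z=0$ for every $\chi$, so $e\cdot Z=0$. Moreover $\delta_\chi\sigma=\int_{t_0}^tY\dot\chi\,dt'$, and Eq.~(\ref{G}) becomes
\[
G_\chi(t)=a^3f\;e(t)\cdot\int_{t_0}^tZ\,\dot\chi\,dt' .
\]

Suppose that some component of $\dot Z$ is nonzero on an interval. In that interval choose $4N+1$ nonzero functions $\chi_m\ge0$, with supports ordered in time and separated by gaps. In the combination given by (\ref{star}), let $\kappa_m$ be the first nonzero coefficient. Just after the support of $\chi_m$ we have $e\cdot z=0$ on an interval, with the constant vector
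\[
z=-\kappa_m\int\dot Z\chi_m\,dt\neq0 .
\]
Then $W$ vanishes on an arc, contrary to (R). So $Z$ is constant. By the same reasoning, $e\cdot Z=0$ now forces $Z=0$. Since the initial state was arbitrary, part (c) is proved.

\item[IV.] \textbf{About the usual choices of $\Lm$}

\emph{Barotropic fluids.} For $r=0$ the function $A$ is a constant $\alpha$. A function $\ell(\rho)$ is therefore realized by some matter Lagrangian if and only if
\begin{equation}\label{baro}
\ell=\alpha p-(1-\alpha)\rho .
\end{equation}
The conservation equation is then Eq.~(\ref{source}), and its solution is $na^3f^\alpha=\text{constant}$ for any equation of state. So the form of the two equations in Ref.~\cite{Sh} is forced, and only the coefficient is free. The value $T/4$ is obtained from Eq.~(\ref{L}) with $h=-\eta/4$. It does come from an action, with the particle creation found in Ref.~\cite{Mi}. The equation with zero right side also comes from an action, but it belongs to $\ell=-\rho$ and not to $T/4$.

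All other prescriptions are excluded. If $p/\rho$ is not constant, then $\rho$ and $p$ are linearly independent functions, and $\ell=k_1\rho+k_2p$ is possible only when $k_2-k_1=1$. This rules out $T$, $-p$ and $+\rho$ for a barotropic polytrope with rest mass and for the Chaplygin gas. If $p=w\rho$, then $T$ is the member $\alpha=3w/(1+w)$ of the family (\ref{baro}).

The obstruction has a simple meaning. For a general $\ell$, Eq.~(\ref{balance}) reads $d\ln(na^3)=-\alpha(n)\,d\lambda$, with $\alpha(n)=(\rho+\ell)/(\rho+p)$. A small rectangular cycle in the $(v,\lambda)$ plane changes $\ln n$ by $\pm n\alpha'(n)\,\Delta v\,\Delta\lambda$ at leading order. Unless $\alpha$ is constant, one could extract energy from the fluid by cycling $a$ and $f$.

\emph{Fluids with entropy.} Let $r=1$, with $s$ the entropy per particle, so that $\rho_{,s}=n\mathcal T$. Under (R), the possible values are exactly
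\begin{equation}\label{thermal}
\ell=-\rho+A(s)\,(\rho+p)+B(s)\,n\mathcal T .
\end{equation}
By Eqs.~(\ref{transport}), $A$ governs the creation of particles and $B$ the change of entropy per particle. The choices in the literature are the following members of this family.
\begin{center}
\begin{tabular}{lccl}
\hline
$\ell$ & \ $A$\ \ & \ $B$\ \ & Source\\
\hline
$-\rho$ & $0$ & $0$ & \cite{Br,MH}\\
$p$ & $1$ & $0$ & \cite{Sc,Sh}\\
$T/4$ & $3/4$ & $0$ & \cite{JHM,Sh}\\
$\alpha p-(1-\alpha)\rho$ & $\alpha$ & $0$ & \cite{Mi}\\
$-\rho+n\mathcal Ts$ & $0$ & $s$ & \cite{Br,BLP}\\
$T$, for $p=n\mathcal T$ & $0$ & $3$ & \cite{AA,AS,AA2}\\
\hline
\end{tabular}
\end{center}

The value $T$ is possible if and only if $3p=A(s)(\rho+p)+B(s)n\mathcal T$ for some $A$ and $B$. With conserved particles, $A=0$, and for $\mathcal T>0$ the condition is that $p/(n\mathcal T)$ depend only on $s$. For the ideal gas, Eq.~(\ref{L}) thus supplies a fluid action for the value found in Refs.~\cite{AA,AS,AA2}. It gives $s=s_0-3\ln(f/f_0)$, in agreement with their result that particle momenta scale as $1/(af)$.

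The condition is a real restriction. Take $\rho=mn+bn^2+K(s)n^{5/3}$ with $m,b>0$ and $K'\neq0$, which satisfies (R). Then $3p=3bn^2+2Kn^{5/3}$. The term linear in $n$ forces $A=0$, and the term in $n^2$ cannot then be matched. No matter Lagrangian realizes $\Lm=T$ for this fluid.

\emph{Scope.} The proofs of (b) and (c) use only Eq.~(\ref{var}) and covariance. They remain valid if $f$ and its derivatives enter the matter action in any local way, with $\sqrt{-g}\,\Lm$ replaced by the variational derivative with respect to $f$. An excluded prescription therefore cannot be rescued by giving up the product form $f\Lm$. Parts (b) and (c) do not cover on-shell values that are not functions of the fluid state, or microscopic models in which (i) and (iii) hold only after averaging. The Theorem also does not select $A$ and $B^j$ for a given substance. By part (a), the variational principle allows every choice, so these functions must be specified along with the equation of state.

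\end{itemize}

\end{document}
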